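# Chaos of strings in the AdS₇ backgrounds of Massive Type IIA

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that classical closed strings are chaotic on every $AdS_7$ background of Massive IIA defined by a concave, piecewise analytic rank function, except for the sine profile, which is known to be integrable. The D8-branes may be localised or smeared, and the internal space may end on D6-branes. For every linear quiver, and for every background with a D6 end, a circular pulsating string is chaotic at all energies and winding numbers. The string wound on the internal two-sphere is chaotic at low energy for every quiver. In each case we construct, without numerical input, a compact invariant set with positive topological entropy.

## 1 Introduction

Six-dimensional $\mathcal N=(1,0)$ superconformal field theories were first inferred from anomaly cancellation and brane constructions [2]. Those described by linear quivers have $AdS_7$ duals in Massive IIA [3]. Cremonesi and Tomasiello [4] wrote these duals in terms of one concave function, which interpolates between the ranks of the gauge groups.

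One would like to know which of these backgrounds give an integrable string. The usual strategy [5] is to reduce the sigma model to a mechanical system by means of a wound soliton. Núñez, Penín, Roychowdhury and van Gorsel [1] did this for a string wound on the internal two-sphere. They argued for non-integrability and gave numerical evidence of chaos in several examples. Their analytic argument tests only the necessary conditions of Kovacic's algorithm. These do not decide the question, because the potentials displayed in [1] have double poles and a finite non-zero limit at infinity, which the conditions allow.

Filippas, Núñez and van Gorsel [6] later found a Lax pair for the bosonic string when the rank function is a sine, and argued that this case is special. Wulff [7] showed that, for localised sources, worldsheet scattering around the spinning string does not factorise. This excludes integrability if the warp factor has a regular critical point and integrability is assumed to imply factorisation. Penín and Rigatos [8] studied related $AdS_5$ backgrounds and asked for a no-go theorem for non-trivial warp factors. Chaos has been derived by Melnikov's method in other string backgrounds [9], but we know of no proof of chaos for any member of this $AdS_7$ family.

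Here we prove that the sine is the only background of the family on which strings are not chaotic.

The paper is organised as follows. Section 2 reviews the backgrounds and derives three properties of their warp factor. Section 3 introduces the solitons and states the results. Sections 4, 5 and 6 prove them for linear quivers, D6 ends and general rank functions. We conclude in Section 7. Two appendices contain the inequalities used in Section 6.

## 2 The backgrounds and their warp factor

### 2.1 The Cremonesi–Tomasiello family

Let $R(z)$ be continuous and concave on $[0,L]$, and positive in the interior. We assume that $[0,L]$ splits into finitely many closed intervals on each of which $R$ is real-analytic. Define
$$u''=-R,\qquad u(0)=u(L)=0,\qquad W=\frac uR,\qquad D=u'^2+2uR .$$
The function $\alpha$ of [1,4] is $81\pi^2u$. The metric and Neveu–Schwarz two-form are
$$ds^2=f_1\,ds^2_{AdS_7}+f_2\,dz^2+f_3\,(d\chi^2+\sin^2\chi\,d\xi^2),\qquad B_2=f_4\sin\chi\,d\chi\wedge d\xi,$$
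$$f_1=8\sqrt2\,\pi\sqrt W,\quad f_2=\frac{\sqrt2\,\pi}{\sqrt W},\quad f_3=\frac{f_2u^2}{D},\quad f_4=\pi\Big(-z+\frac{uu'}D\Big).\tag{2.1}$$

The density of D8-branes is $-R''$. We call an end of the interval *regular* if $R$ vanishes there. Otherwise it carries D6-branes. A *quiver* has piecewise linear $R$ and two regular ends. The massless background of [1] has constant $R$. The warp factor is constant exactly when $R\propto\sin(\pi z/L)$.

We shall use the coordinate $y$ defined by $dy=dz/\sqrt{8W}$, and the normalised warp factor $w=f_1/\max f_1$. Then
$$ds^2=f_1\big[ds^2_{AdS_7}+dy^2+r^2d\Omega_2\big],\qquad r^2=\frac{uR}{8D}.\tag{2.2}$$
Measuring $y$ from an end, $r\simeq y$ if that end is regular. At a D6 end, $w^2$ and $r^2$ are analytic functions of $y^2$ with simple zeros, and $r\simeq y/2$.

If both ends are regular, the two $y$-intervals over antipodal points of $S^2$ join into a circle of length $\ell=2\int_0^L dz/\sqrt{8W}$. We regard $w$ as a positive, Lipschitz, piecewise analytic function on this circle.

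### 2.2 Three properties of the warp factor

**(a)** *With two regular ends, $\sqrt{1-w}$ is Lipschitz on the circle.*

At an interior break point the slope of $W$ jumps by $[W']=-W[R']/R\ge0$. At $z=0$ we have $W'=-WR''/2R'\ge0$, and similarly at the other end. Every kink of $w$ is therefore convex, and no kink is a maximum. Hence $1-w$ vanishes at least quadratically on each side of each of its zeros.

**(b)** *For a quiver, $W$ attains its minimum at a D8 stack, with strictly negative slope on the left and strictly positive slope on the right.*

Between stacks, $-R=W''R+2W'R'$. So $W''=-1$ wherever $W'=0$, which is the tachyonic mass found in [7]. This also holds for one-sided derivatives at a stack. Near $z=0$ we have $W=W(0)-z^2/6$, and similarly near $z=L$. The minimum can thus lie neither at an end nor at a point where a one-sided slope vanishes.

**(c)** *With two regular ends, $\ell<\pi$.* This is proved in Appendix A.

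## 3 Dynamics of pulsating strings

Inside $AdS_7$ consider the totally geodesic subspace with metric
$$-(1+X^2)(dx^0)^2+dX\cdot dX-\frac{(X\cdot dX)^2}{1+X^2}+X_1^2d\varphi_1^2+X_2^2d\varphi_2^2,\qquad X=(X_1,X_2)\in\mathbb R^2 .$$
We take a pulsating string of the type used in [10,6]. It has $\varphi_i=n_i\sigma$ with integer $n_i$, and $\chi=\pi/2$, while $x^0,X,y,\xi$ depend only on worldsheet time. The $\varphi_i$ and $\chi$ equations and the constraint $T_{\tau\sigma}=0$ hold identically. The $B$-field exerts no force, since the string is point-like in the internal space.

Let $E$ be the conserved energy and $EJ$ the momentum conjugate to $\xi$. Divide the momenta by $E$ and rescale time by $E/f_1$. The remaining equations and constraint are the motion on the level $H=0$ of
$$2H=p_y^2+\frac{J^2}{r^2}+P^2+(X\cdot P)^2-\frac1{1+X^2}+w^2\big(m_1^2X_1^2+m_2^2X_2^2\big),\qquad m_i=\frac{|n_i|\max f_1}{E}.\tag{3.1}$$
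We call the rescaled time $\tau$. The *circular string* is the subsystem $X_2=P_2=0$.

### 3.1 Chaos and the results

We say that a soliton is **chaotic** if it has a compact invariant set of solutions with two properties. The solutions avoid the D6 singularities and cross the kinks of the metric transversally. Moreover, a return map on this set has the full shift on two symbols as a continuous factor. The topological entropy is then positive.

We shall prove the following.

**A.** For every quiver, the circular string with $J=0$ is chaotic for all $E>0$ and $n_1\ne0$.

**B.** For every quiver, the string of [1], wound $\nu\neq0$ times on $S^2$, is chaotic for all sufficiently small $E/|\nu|$.

**C.** If the background has a D6 end, then for all $E>0$ and $n_1\neq0$ the circular string is chaotic for all sufficiently small $J\ne0$.

**D.** Suppose both ends are regular and $W$ is not constant. For every $m_1>\sqrt2/\min w$ outside a discrete set, the string (3.1) with $J=0$ is chaotic for all sufficiently large $n_2$.

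Statements C and D give our main result: *every background of Section 2.1 other than $R\propto\sin(\pi z/L)$ has a chaotic closed string soliton.*

In each proof we construct, inside a fixed compact set, an orbit for every periodic sequence of symbols $\sigma_j\in\{0,1\}$. The symbols depend continuously on the orbit, so the closure of these orbits realises all sequences.

We use two standard facts. First, suppose $(t,A)$ is a canonical pair with $H_A>0$, and $H=0$ is solved as $A=\text{const}-K$. Then the other variables obey Hamilton's equations with Hamiltonian $K$ and time $t$. Second, the Poincaré–Miranda theorem: a continuous map from a box in $\mathbb R^n$ to $\mathbb R^n$ has a zero if, for each $i$, its $i$-th component has opposite signs on the $i$-th pair of faces.

## 4 Chaos for all linear quivers

### 4.1 Crossing a D8 stack

Place the minimum of property (b) at $y=0$. Write $X_1=\sinh\rho$, $m=m_1$ and $p=p_y$, so that
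$$2H=p^2+p_\rho^2-\operatorname{sech}^2\rho+m^2w^2\sinh^2\rho .$$
Let $(t,A)$ be angle and action of the $\rho$-oscillator with $w$ frozen at $w(0)$, chosen so that $\rho=0$ exactly when $t\in\pi\mathbb Z$. For small $y$ and $p$ we may use $t$ as time:
$$\dot y=K_p=\frac p{H_A},\qquad \dot p=-K_y=-\frac{m^2ww'\sinh^2\rho}{H_A}.\tag{4.1}$$
Here $K$ is $\pi$-periodic in $t$ and analytic on each side up to $y=0$. On the stack, $K=\kappa(p)$, an even function that vanishes at zero and increases with $|p|$.

The force points towards the stack, but vanishes when $t\in\pi\mathbb Z$. This resembles a convex billiard with a flat point, which has no invariant circles [11] and hence has positive entropy [12]. We adapt the second-variation argument of [11].

For a sufficiently small $T_0<1$ and $0\le t'-t\le T_0$, the equations of each side $\pm$ have a unique small solution with $y(t)=y(t')=0$. It is analytic in $(t,t')$. This follows from the implicit function theorem applied to $y(t')/(t'-t)$. We call this solution an *arc*. By (4.1), $p$ is strictly monotone along it and $\dot y$ has the sign of $p$. So if $t'>t$, the arc lies in $\pm y>0$ and has non-zero momenta at its ends.

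Let $G_\pm(t,t')=-\int(p\,dy-K\,dt)$ along the arc. Then $G(t,t)=0$, and
$$\partial_1G=-\kappa(p(t)),\qquad \partial_2G=\kappa(p(t')).\tag{4.2}$$
In particular $G\ge0$.

Let $M$ be the matrix of the linearised flow along an arc of positive length. For small $T_0$, its entries $M_{11},M_{12},M_{22}$ are positive. Put $v=\dot y(t)$ and $v'=\dot y(t')$. Moving the end times amounts to imposing $\delta y(t)=-v\,dt$ and $\delta y(t')=-v'dt'$. Differentiating (4.2) then gives
$$\partial_1\partial_2G=\frac{vv'}{M_{12}}<0,\qquad \partial_1^2G=-\frac{M_{11}v^2}{M_{12}}-v\,\dot p(t),\qquad \partial_2^2G=-\frac{M_{22}v'^2}{M_{12}}+v'\dot p(t').\tag{4.3}$$

Two consequences follow. First, $G$ is strictly concave in an end time lying in $\pi\mathbb Z$. Second, if $s$ is the midpoint of the arc,
$$G(t,t')-G(t,s)-G(s,t')=-\int_t^s\!\!\int_s^{t'}\partial_1\partial_2G>0 .$$
Let $\Delta(T)>0$ be the minimum of this gain over arcs of both signs with length in $[T,T_0]$.

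### 4.2 Construction of the orbits

Set $T_1=T_0/4$, and choose positive constants in the following order:

- $\mu_1$ with $2\mu_1<\Delta(T_1)$;
- $T_2<T_1$ such that $G<2\mu_1$ on arcs of length at most $3T_2$;
- $\mu_0<\mu_1$ with $2\mu_0<\Delta(T_2/2)$;
- $T_3<T_1$ such that $G<2\mu_0$ on arcs of length at most $T_3$.

Let $\phi(t)\in[\mu_0,\mu_1]$ be smooth, with period a multiple of $2\pi$. We require $|\phi'|,|\phi''|\le\eta$, and $\phi'=0$ outside the $\delta$-neighbourhood of $\pi\mathbb Z$. The constants $\delta$ and $\eta$ are fixed below. Minimise
$$\sum_j\big[G_{(-)^j}(t_j,t_{j+1})+\phi(t_j)\big]\tag{4.4}$$
over configurations with the same period as $\phi$, with $0\le t_{j+1}-t_j\le T_0$, and with any even number of points per period. A minimiser exists because each point costs at least $\mu_0$. Thus $\phi$ is a chemical potential for crossings. Changing an action only where its minimisers do not go is an idea of Mather [13].

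Inserting two coincident points at the midpoint $s$ of an arc costs $2\phi(s)$. Hence all arcs of a minimiser are shorter than $T_1$, and they are shorter than $T_2/2$ where $\phi=\mu_0$.

Removing two consecutive points merges three arcs and saves at least $2\mu_0$ in the $\phi$ terms. Hence any three consecutive arcs have total length greater than $T_3$. Where $\phi=\mu_1$, this length is greater than $3T_2$.

No arc has length zero. Otherwise, move the first point of a maximal cluster of coincident points to the left, and its last point to the right by the same amount. The $\phi$ terms cancel at first order, and by (4.2) the sum decreases. The minimiser is therefore a critical point:
$$\kappa(p_j^{\rm in})-\kappa(p_j^{\rm out})+\phi'(t_j)=0.\tag{4.5}$$

For small $\eta$, all arcs are longer than some $T_4>0$ that is independent of $\phi$, $\delta$ and $\eta$. Indeed, by compactness the length of an arc tends to zero if and only if the momentum at either end does. If one length and $\eta$ both tended to zero, (4.5) would force the neighbouring lengths to zero. This contradicts the bound $T_3$.

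By (4.3) we can now choose $\delta,c>0$ so that, on arcs longer than $T_4$, the second derivative of $G$ in an end time within $\delta$ of $\pi\mathbb Z$ is below $-c$. Take $\eta<c$. If some $t_j$ were within $\delta$ of $\pi\mathbb Z$, the second derivative of (4.4) in $t_j$ would be negative, which is impossible at a minimum.

Therefore $\phi'(t_j)=0$ for all $j$. The incoming and outgoing momenta have the same sign, so by (4.5) they are equal. The arcs join into a solution of (4.1).

Finally, take $N$ so large that $\phi$ can pass from $\mu_0$ to $\mu_1$ in a time $2\pi(N-1)$. Given a periodic sequence $\sigma_i$, choose $\phi=\mu_{\sigma_i}$ on $[2\pi Ni,\,2\pi Ni+2]$. The first three arcs that start after $t=2\pi Ni$ last at most $3T_2/2$ if $\sigma_i=0$, and at least $3T_2$ if $\sigma_i=1$. This duration is continuous on the closure of our orbits, because no crossing occurs near $\pi\mathbb Z$. **This proves A.**

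Near this invariant set the return map is an analytic surface diffeomorphism. Positive entropy therefore gives a hyperbolic periodic orbit with a transverse homoclinic point [14]. This in turn excludes a non-constant real-analytic first integral of the return map [15].

### 4.3 The string wound on the two-sphere

The soliton of [1] sits at the centre of $AdS_7$ and has $\xi=\nu\sigma$. After rescaling time to set $\nu=1$, it obeys
$$2f_2\ddot z=-\frac{E^2f_1'}{f_1^2}-f_2'\dot z^2+f_3'(\dot\chi^2-\sin^2\chi)-2f_4'\dot\chi\sin\chi,$$
$$f_3\ddot\chi=\dot z\,(f_4'\sin\chi-f_3'\dot\chi)-f_3\sin\chi\cos\chi,\qquad f_2\dot z^2+f_3(\dot\chi^2+\sin^2\chi)=\frac{E^2}{f_1}.$$
Let $z_0$ be the minimum of property (b). Put $z=z_0+E^2Y/32\pi^2$, and define $t$ by $(\sin\chi,\dot\chi)\propto(\sin t,\cos t)$, with $\chi$ near zero. For bounded $Y$ and $\dot Y$ we find $\dot t=1+O(E^2)$ and
$$\ddot Y=\Big(-\frac{f_1'}{f_1}+\frac{f_3'}{f_3}\cos2t-\frac{f_4'}{f_3}\sin2t\Big)_{z_0\pm0}+O(E^2)\equiv\mp c_\pm+\dot g_\pm(t)+O(E^2)$$
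on the side $\pm Y>0$. Here $c_\pm>0$, and $g_\pm$ have zero mean. By (2.1), the jumps at $z_0$ are
$$c\equiv c_++c_-=-\frac{[R']}{2R},\qquad \frac{[f_3']}{f_3}=-c\,\frac{u'^2-2uR}{D},\qquad \frac{[f_4']}{f_3}=c\,\frac{2u'\sqrt{2uR}}{D}.$$
The squares of the last two add up to $c^2$. Hence $g_+-g_-=-\frac c2\sin\theta$, with $\theta=2t-\text{const}$.

At $E=0$, an arc of large duration $T$ stays on its own side. It leaves the stack with velocity $\pm c_\pm T/2+g_\pm$ and returns with velocity $\mp c_\pm T/2+g_\pm$, up to $O(1/T)$. Such arcs persist for small $E$. Continuity of the velocity at the crossing phases $\theta_j$ reads
$$a_j(\theta_{j+1}-\theta_j)-a_{j-1}(\theta_j-\theta_{j-1})=\sin\theta_j+\text{error}.\tag{4.6}$$
The weights $a_j=c_\pm/2c$ alternate between two values, which we label $a_{2i}=a\le b=a_{2i+1}$. They satisfy $a+b=\frac12$. For $a=b$, this is Chirikov's standard map [16] with parameter $4$, whatever the quiver.

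Choose large integers $n,n'$ with $|an-bn'|$ small. Write $\theta_j=2\pi k_j+(-1)^jx_j$, with integers $k_j$ satisfying $k_{2i+1}-k_{2i}=n+\sigma_i$ and $k_{2i+2}-k_{2i+1}=n'$. For $j\in\{2i,2i+1\}$, let $j'$ be the other member of this pair and $j''$ the remaining neighbour of $j$. Then (4.6) becomes
$$\tfrac12x_j+\sin x_j=2\pi a\sigma_i-ax_{j'}-bx_{j''}+\text{error}.\tag{4.7}$$
The error is continuous. We make it arbitrarily small by choosing first $n,n'$ and then $E$.

Take $x_j\in[-\frac\pi4,\frac\pi4]$ if $\sigma_i=0$. Take $x_j\in[l,\frac\pi2]$, with $l=\pi(a-\frac14)$, if $\sigma_i=1$. Omitting the error, the two sides of (4.7) compare as follows on the faces of this box.

- For $\sigma_i=0$ and $x_j=\pm\frac\pi4$, the left side has modulus above $1$. The right side has modulus at most $\frac\pi4$.
- For $\sigma_i=1$ and $x_j=\frac\pi2$, the left side is $1+\frac\pi4$. The right side is at most $2\pi a-\pi a^2+\frac\pi8\le\frac{9\pi}{16}<1+\frac\pi4$.
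- For $\sigma_i=1$ and $x_j=l$, the left side is at most $l$. The right side is at least $l+\pi a$.

The Poincaré–Miranda theorem gives a solution for every periodic sequence $\sigma_i$. **This proves B.**

## 5 Backgrounds ending on D6-branes

Put the D6 end at $y=0$, and first take $J=0$. We continue $w$ to an odd analytic function of $y$ and set $b=mw'(0)>0$. With $X=X_1$ and $\mathcal E=\frac12(p_y^2+m^2w^2X^2)$, the Hamiltonian (3.1) gives
$$\dot X^2=1-2(1+X^2)\mathcal E,\qquad \ddot X=-2X\mathcal E-(1+X^2)m^2w^2X.\tag{5.1}$$
We study the return map $F$ to $X=0$ for small $x=(y,p_y)$. By the symmetry $X\to-X$, it is the same for both directions of crossing.

*The passage through $X=0$.* As $x\to0$, we have $X\to\tau$ on bounded time intervals, and $y/|x|$ tends to a solution of $\ddot y+b^2\tau^2y=0$. The even and odd solutions of this equation are $\sqrt{\tau}\,J_{\mp1/4}(b\tau^2/2)$ for $\tau>0$, and their asymptotic phases differ by $\pi/4$. Hence there are linear coordinates $(a_1,a_2)$ for $x$ in which, for the linear equation, $\mathcal I=\mathcal E/|X|$ has the limits
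$$Q_\pm=a_1^2+a_2^2\pm\sqrt2\,a_1a_2\qquad(\tau\to\pm\infty).$$

*The excursion to large $X$.* Write $(mwX,p_y)=\sqrt{2\mathcal E}\,(\sin\theta,\cos\theta)$. Then
$$\frac{d\log\mathcal I}{d\tau}=-\frac{\dot X}{X}\cos2\theta,\qquad \dot\theta=mw'X+\frac{\dot X}{2X}\sin2\theta,\qquad mw'=b+O(\mathcal I/X).$$
It follows that
$$\frac d{d\tau}\Big[\log\mathcal I+\frac{\dot X\sin2\theta}{2bX^2}\Big]=O\Big(\frac{\mathcal I|\dot X|}{X^2}+\frac{|\dot X|}{X^3}+\frac{|\ddot X|}{X^2}\Big).$$
By (5.1), $X$ is concave while positive, and $|\dot X|\le1$. So for large $X_0$ and $\mathcal I<1/X_0$, the quantity $\log\mathcal I$ varies by $O(X_0^{-2})$ over the whole stretch $X\ge X_0$.

Let first $x\to0$ and then $X_0\to\infty$. During the excursion, $\dot X^2=1-(X/X_*)^3+o(1)$ with $X_*=(2Q_+)^{-1/3}$. The bound $\ddot X\le-2\mathcal IX^2$ controls the time spent near the turning point. Integrating $\dot\theta$, we obtain
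$$Q_-(F(x))=Q_+(x)\,(1+o(1)),\qquad \Theta(x)=C\,Q_+(x)^{-2/3}(1+o(1)).\tag{5.2}$$
Here $\Theta$ is the total angle turned by the vector $(y,p_y)$, and $C=2^{1/3}b\int_0^1s\,ds/\sqrt{1-s^3}$.

*The orbits.* On the sector $|a_2|<a_1$, the ratio $Q_+/Q_-$ runs monotonically from $3-2\sqrt2$ to $3+2\sqrt2$. So $(Q_-,Q_+)$ are coordinates there, and the sector contains the box
$$\varepsilon\le Q_+\le2\varepsilon,\qquad 0.9\,\varepsilon\le Q_-\le2.1\,\varepsilon .$$
Let $n$ be the integer nearest to $C(1.5\varepsilon)^{-2/3}/2\pi$. For points $x_j$ in the box, with arguments measured in the sense of the rotation, impose
$$Q_-(x_{j+1})=Q_-(F(x_j)),\qquad \arg x_j+\Theta(x_j)-\arg x_{j+1}=2\pi(n+\sigma_j).$$
Together these imply $F(x_j)=x_{j+1}$. For small $\varepsilon$, (5.2) shows that the first equation changes sign between the two faces of $Q_-(x_{j+1})$. The second changes sign between the two faces of $Q_+(x_j)$. The Poincaré–Miranda theorem gives an orbit for every periodic sequence $\sigma_j$.

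These orbits pass through the singular point, so we now switch on $J$. In the Levi-Civita variable $\zeta=ye^{i\xi/2}$, the Hamiltonian is analytic at $\zeta=0$. A state on the section is fixed, up to rotation, by $J$ and
$$Z=|p_\zeta|^2-|\zeta|^2+2i\operatorname{Re}(\bar\zeta p_\zeta),$$
which equals $(p_y+iy)^2$ at $J=0$. Define the box and $\Theta$ through $\sqrt Z$. Then $F$ and $\Theta$ are jointly continuous in $J$ and the point of the box, so the strict inequalities on the faces survive for small $J$. For $J\ne0$, the centrifugal term keeps the orbits a fixed distance from the D6-branes. **This proves C.**

## 6 General rank functions

We now take two regular ends, non-constant $w$, and $J=0$. There need be no localised source. We let one rapidly wound mode give the string a position-dependent mass, which turns $y$ into a pendulum. The other mode then splits the separatrix of this pendulum.

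Throughout, $m=m_1$, $\epsilon=1/m_2$ and $q=1-w$. The constants $C$ are independent of the parameters $\delta$, $N$ and $\epsilon$, which are chosen in that order.

### 6.1 The pendulum and its normal variational equation

Let $w_\epsilon$ be $w$ mollified on the scale $\epsilon$. Then $w_\epsilon-w=O(\epsilon)$, $w_\epsilon'=O(1)$ and $w_\epsilon''=O(1/\epsilon)$. The change of variables
$$X_2=\epsilon\sqrt{\frac{2I}{w_\epsilon}}\,\sin\frac\vartheta\epsilon,\qquad P_2=\sqrt{2Iw_\epsilon}\,\cos\frac\vartheta\epsilon,\qquad p_y=p+\frac{\epsilon Iw_\epsilon'}{2w_\epsilon}\sin\frac{2\vartheta}\epsilon$$
is canonical, with $I$ conjugate to $\vartheta\in\mathbb R/2\pi\epsilon\mathbb Z$. With $X_1=\sinh\rho$, it gives
$$H=h-e+H_1,\qquad h=\tfrac12\big(p_\rho^2+\tanh^2\rho+m^2w^2\sinh^2\rho\big),\qquad e=\tfrac12-\tfrac12p^2-Iw.\tag{6.1}$$
On bounded sets with $I$ near $\frac12$, the remainder $H_1$ and its derivatives in $(p,I,\rho,p_\rho)$ are $O(\epsilon)$. Its first derivatives in $(y,\vartheta)$ are $O(1)$.

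Fix a component $(y_-,y_+)$ of $\{q>0\}$, and a point $y_0$ in it at which $w$ is analytic. For $\epsilon=0$, $\rho=0$ and $I=\frac12$, there is a separatrix $dy/d\tau=\sqrt q$ with $y(0)=y_0$. By property (a), it reaches $y_\pm$ only as $\tau\to\pm\infty$. The normal variational equation for $\rho$ along it is
$$\frac{d^2x}{d\tau^2}+\big[1+(k^2-1)w^2\big]x=0,\qquad k^2=1+m^2.\tag{6.2}$$

Since $\int\sqrt q\,d\tau=y_+-y_-\le\ell<\pi$, Appendix B shows that the reflection coefficient of (6.2) vanishes only for a discrete set of $k$. Fix $m>\sqrt2/\min w$ such that it does not vanish.

For two degrees of freedom and a non-degenerate saddle, non-zero reflection is a known criterion for horseshoes [17]. Here the saddle may be degenerate, and we must also prevent the drift of $I$ for all time. We deal with both by minimising an action.

### 6.2 A convex formulation

Put $(\rho,p_\rho)=\sqrt{2A'}\,(\sin t',\cos t')$. Then pass to variables $(t,A)$ using the generating function $At'+\lambda A^2\sin2t'$. We get $h=A\omega+A^2\beta+O(A^3)$, where
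$$\omega(w,t)=1+m^2w^2\sin^2t,\qquad \beta=\tfrac23(m^2w^2-2)\sin^4t+2\lambda\,(\omega\cos2t-\partial_t\omega\,\sin2t).$$
The first term of $\beta$ is positive except where $\sin t=0$, and there the second equals $2\lambda$. So $\beta>0$ everywhere for small $\lambda>0$.

Hence, near $e=0$, the equation $h=e$ has a solution $A=\Phi(e,w,t)$ with
$$\Phi(0,w,t)=0,\qquad \Phi_e(0,w,t)=1/\omega,\qquad \Phi_{ee}<0 .$$
Extend $\Phi$ to all real $e$ by continuing $\Phi_{ee}$ as a negative, rapidly decreasing function with small integral. Then $\Phi_e$ lies between two positive constants and has bounded derivatives.

Take $t$ as time. On a region $\mathcal U=\{|e|<e_0,\ |I-\frac12|<e_0\}$, the exact reduced Hamiltonian agrees, up to a function of $t$, with
$$K_\epsilon=-\Phi(e,w,t)+\Phi(\delta,1,t)+\psi(I)+K_1 .$$
Here $\delta>0$ is small. The function $\psi$ is convex, vanishes on $\mathcal U$ and is quadratic at infinity. The term $K_1$ comes from $H_1$, obeys the same bounds, and is cut off outside a neighbourhood of $\mathcal U$.

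Without $K_1$, the Hessian in the momenta is
$$-\Phi_{ee}\,(p\,dp+w\,dI)^2+\Phi_e\,dp^2+\psi''dI^2>0 .$$
So for small $\epsilon$, the Hamiltonian $K_\epsilon$ is strictly convex with quadratic growth. Its Lagrangian $\mathcal L_\epsilon$ satisfies $|\mathcal L_\epsilon-\mathcal L_0|\le C\epsilon$.

Minimisers with fixed ends exist by Tonelli's theorem. The Lipschitz constant of $\mathcal L_\epsilon$ in $(y,\vartheta)$ is at most $C(1+\dot y^2+\dot\vartheta^2)$. By the du Bois-Reymond argument, minimisers of bounded action and duration have momenta that are Lipschitz in $t$, uniformly in $\epsilon$. They solve Hamilton's equations away from the kinks.

Let $c=\frac12-\delta$. Let $L_\delta(y,\dot y,t)$ be the Legendre transform in $p$ of $K_0$ at $I=c$, where
$$e=\tfrac12(q-p^2)+\delta w.\tag{6.3}$$
Then $\mathcal L_0-c\dot\vartheta\ge L_\delta$, with equality exactly when $I=c$. For small $\delta$, the bounds on $\Phi$ give
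$$C^{-1}(\dot y^2+q)\le L_\delta\le C(\dot y^2+q),\qquad |\partial_tL_\delta|+|\partial_\delta L_\delta|\le CL_\delta.\tag{6.4}$$
At $\delta=0$, the Hamiltonian vanishes on $p=\pm\sqrt q$. Hence $L_0\ge\sqrt q\,|\dot y|$, and $L_0-\sqrt q\,\dot y$ lies between two positive multiples of $(\dot y-\sqrt q/\omega)^2$.

### 6.3 The splitting

Let $S^+(s)$ be the infimum of $\int L_\delta\,dt$ over paths from $y_0$ at time $s$ to $y_+$ at any later time. Let $S^-(s)$ be the infimum over paths from $y_-$ at any earlier time to $y_0$ at time $s$. Both functions are $\pi$-periodic, and they are Lipschitz by (6.4). We claim that $\Gamma_\delta=S^-+S^+$ *is not constant for small $\delta>0$*.

Let $y_s(t)$ solve $\dot y=\sqrt q/\omega$ with $y_s(s)=y_0$. This is the separatrix, and it realises $\Gamma_0=\int_{y_-}^{y_+}\sqrt q\,dy$.

Take paths whose action is within $\delta^2$ of $\Gamma_\delta(s)$, extended by rest at $y_\pm$. By (6.4), they have $\int(L_0-\sqrt q\,\dot y)\,dt=O(\delta)$. By property (a) and Gronwall's inequality, they converge to $y_s$ in $H^1$ on bounded intervals as $\delta\to0$. The action of $y_s$ on long intervals exhausts $\Gamma_0$, so the tails of these paths carry uniformly small action.

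Since $|\partial_\delta L_\delta|\le CL_\delta$, we can pass to the limit in $\delta^{-1}\int(L_\delta-L_0)\,dt$. This gives the lower bound in the following expansion, and $y_s$ gives the upper bound:
$$\Gamma_\delta(s)=\Gamma_0+\delta\int_{y_s}\Big[\frac{w}{\omega(w,t)}-\frac1{\omega(1,t)}\Big]dt+o(\delta).\tag{6.5}$$

Along $y_s$ we have $dt=\omega\,d\tau$. So $t$ is the polar angle, $(x,dx/d\tau)\propto(\sin t,\cos t)$, of a real solution of (6.2) with $t=s$ at $\tau=0$. Write $x\sim c_\pm\sin(k\tau+\phi_\pm)$ as $\tau\to\pm\infty$. Because $\int dt/\omega(1,t)=k^{-1}\arctan(k\tan t)$, the integral in (6.5) equals
$$-\int q\,d\tau-\frac{\phi_+-\phi_-}{k}.$$
If this were independent of $s$, the transfer matrix of (6.2) would turn every direction by the same angle. Having unit determinant, it would be a rotation, and the reflection coefficient would vanish. This proves the claim.

### 6.4 Construction of the orbits

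We use a chain of minimisers with constrained crossing times, in the manner of Bessi [18]. A *loop* is a path from $y_0$ at time $s$ to $y_0+\ell$ at time $s'$. Let $\mathcal A(s,s')$ be its least $L_\delta$-action.

A loop must pass through $y_+$ and $y_-+\ell$, and it can wait at both at no cost. Therefore
$$\mathcal A(s,s')=S^+(s)+B+S^-(s')+o(1)\qquad(s'-s\to\infty),\tag{6.6}$$
where $B$ is the infimum of the action between those two points. The convergence is uniform, by periodicity and (6.4). Following the separatrices also gives
$$\mathcal A\le\oint\sqrt q\,dy+C\delta+o(1).\tag{6.7}$$

*Long minimising loops are physical.* Along such a loop, Hamilton's equations give $\dot e=-pw'\Phi_w$ almost everywhere. We have $|\Phi_w|\le C|e|$, and $|w'|\le C\sqrt q$ by property (a). Hence $|\dot e|\le C|e|L_\delta$. So $e$ keeps its sign and varies by at most a bounded factor.

If $e\le0$, then (6.3) gives $p^2\ge2\delta w$, and the loop lasts at most $C/\sqrt\delta$. On the other hand, $e\le\delta$ at the instant when $y=y_+$. Sufficiently long loops therefore satisfy
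$$0<e\le C\delta,\qquad p^2=q+O(\delta).\tag{6.8}$$
For small $\delta$, they lie in $\mathcal U$, have $A>0$, and cross $y_0$ and all kinks transversally. They never cross $y_0$ backwards. Such a crossing would add a fixed amount to $\int\sqrt q\,(|\dot y|-\dot y)\,dt$, which is at most $C\delta+o(1)$ by (6.7).

*Restoring $\epsilon$.* Fix a large $N$, and consider durations between $(N-1)\pi$ and $(2N+1)\pi$. Prescribe any values of $\vartheta$ at the two ends. The least action of $\mathcal L_\epsilon-c\dot\vartheta$ is then $\mathcal A(s,s')+O(\epsilon)$, uniformly in the end data.

The lower bound follows from $\mathcal L_0-c\dot\vartheta\ge L_\delta$. For the upper bound, take a minimising loop with $I=c$. Since $\vartheta$ has period $2\pi\epsilon$, a change of order $\epsilon$ in $\dot\vartheta$ meets the end conditions.

As $\epsilon\to0$, every sequence of these minimisers has a subsequence that converges uniformly, together with its momenta. The limit is a minimising loop with $I\equiv c$. So for small $\epsilon$, all these minimisers have the properties listed after (6.8). In particular, $I$ stays close to $c$ on each of them.

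*The chain.* Let $s_*$ be a maximum point of $\Gamma_\delta$. Given a periodic sequence $\sigma_j$, take integers with $k_{j+1}-k_j=(1+\sigma_j)N$. Minimise the action per period of a chain of loops. The variables are the junction times $s_j\in s_*+\pi k_j+[0,\pi]$ and the values of $\vartheta$ at the junctions.

Choose $N$ and then $\epsilon$ so that the action of each loop differs from $S^+(s_j)+B+S^-(s_{j+1})$ by less than $\frac15(\max\Gamma_\delta-\min\Gamma_\delta)$. If some $s_j$ were at an end of its window, moving it to a minimum point of $\Gamma_\delta$ would lower the total action. So all junction times are interior.

Every small variation of the chain near a junction is then admissible. The chain therefore has no corners, and it solves Hamilton's equations. It stays in $\mathcal U$ with $A>0$, so it is a solution of (3.1). The time $t$ between successive crossings of $y_0$ is within $\pi$ of $(1+\sigma_j)N\pi$, which determines $\sigma_j$. **This proves D.**

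## 7 Conclusions and future work

Together with the Lax pair of [6], our results give a dichotomy for the backgrounds of Section 2.1. Either the warp factor is constant and the bosonic string is integrable, or the string has a chaotic subsector. The functions $w(y)$ and $r(y)$ are unchanged when the ranks or the length of the quiver are rescaled. The chaotic sets therefore survive in the holographic limit.

Our statements concern the classical probe string. We have not shown that the chaotic sets have positive measure. In case D, which has three degrees of freedom, we have proved positive entropy and make no further claim about first integrals. Several questions remain.

- Section 6 uses only piecewise analyticity and properties (a) and (c). It thus applies to any totally geodesic subspace $w(y)(ds^2_{AdS_d}+dy^2)$, with $d\ge5$ and non-constant $w$, that has them. This is a partial answer to the question of [8]. Can the bound on the length of the circle be removed?
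- Backgrounds that end on orientifold planes are not covered.
- It would be interesting to find the counterpart of the map (4.6) in the spectrum of long operators of the dual theory.

## Appendix A: The length of the circle

Let $u_0=z(L-z)/2$ and $\varphi=u/u_0$. The Hermite–Genocchi formula for divided differences gives
$$\varphi(z)=2\int_{\lambda_i\ge0,\ \lambda_1+\lambda_2\le1}R(\lambda_1z+\lambda_2L)\,d\lambda_1d\lambda_2 .$$
So $\varphi$ is positive, Lipschitz and concave on $[0,L]$.

We have $R=\varphi-(u_0^2\varphi')'/u_0$ and $\int_0^Ldz/\sqrt{u_0}=\sqrt2\,\pi$. Use $\sqrt{R/\varphi}\le\frac12(1+R/\varphi)$ and integrate by parts:
$$\sqrt2\,\ell=\int_0^L\sqrt{\frac Ru}\,dz\le\sqrt2\,\pi-\frac12\int_0^L\sqrt{u_0}\,\Big(\frac{\varphi'}{\varphi}\Big)^2dz-\frac34\int_0^L\frac{u_0'}{\sqrt{u_0}}\,\frac{\varphi'}{\varphi}\,dz .$$
The last integral is non-negative. Indeed, $\varphi'/\varphi$ decreases, while $u_0'/\sqrt{u_0}$ is odd about $L/2$ and positive on the left.

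Hence $\ell\le\pi$. Equality requires $\varphi$, and therefore $R$, to be constant. This is impossible with regular ends.

## Appendix B: The reflection coefficient

For $k>0$, let $f_\pm(\tau,k)$ be the solutions of (6.2) that behave as $e^{ik\tau}$ when $\tau\to\pm\infty$. They exist because $q$ is integrable along the separatrix. The reflection coefficient vanishes exactly when their Wronskian does.

**The Wronskian is analytic in $k>0$.** Let $q$ vanish to order $n\ge2$ at $y_+$. If $n=2$, then $q$ decays exponentially in $\tau$, and the Volterra series for $f_+$ converges near the positive $k$-axis.

If $n\ge3$, invert $\tau=\int dy/\sqrt q\sim\text{const}\,(y_+-y)^{1-n/2}$. This shows that $q$ is analytic and $O(|\tau|^{-2n/(n-2)})$ in a sector around the positive $\tau$-axis. Rotating the contour in the Volterra equation continues $f_+$ across $k>0$. The same arguments apply to $f_-$.

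It remains to show that the Wronskian is not identically zero. This follows from the next statement.

**If (6.2) is reflectionless for all $k>0$, then $\int\sqrt q\,d\tau\ge\pi$.**

We glue the two Weyl functions, as in the Marchenko representation [19]. Fix $\tau$, and let a dot denote $d/d\tau$. Define $\mathcal N(k)=-i\dot f/f$, using $f=f_+$ in the first quadrant of the $k$-plane and $f=f_-$ in the fourth. In each case $f$ decays at its own end. Integrating
$$\frac d{d\tau}\operatorname{Im}(\bar f\dot f)=-\operatorname{Im}(k^2)\,w^2|f|^2$$
from that end gives $\operatorname{Re}\mathcal N>0$. The two definitions agree for $k>0$, so $\mathcal N$ is analytic in the right half-plane. The Herglotz representation gives
$$\mathcal N(k)=\beta k+i\gamma+\int_{\mathbb R}\frac{1+i\kappa k}{k+i\kappa}\,d\mu(\kappa),\qquad \beta\ge0,\quad\gamma\in\mathbb R,\quad\mu\ge0 .$$

As $k\to\infty$ along $\arg k=\pi/4$, rescaling time by $|k|$ about $\tau$ freezes the coefficient of (6.2). So $\mathcal N/k\to w(\tau)$, and $\beta=w$. At $k=1$ the equation is $\ddot x+x=0$, so $\mathcal N(1)=1$. Hence $\gamma=0$ and $\mu(\mathbb R)=1-w=q$.

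Now let $0<k<1$ and $\varrho=|f_+|$, so that $\mathcal N=k/\varrho^2-i\dot\varrho/\varrho$. The real and imaginary parts of the representation are
$$\frac1{\varrho^2}-1=(1-k^2)\int\frac{d\mu}{k^2+\kappa^2},\qquad \frac{\dot\varrho}{\varrho}=(1-k^2)\int\frac{\kappa\,d\mu}{k^2+\kappa^2}.$$
Thus $\varrho\le1$, and the Cauchy–Schwarz inequality gives $\dot\varrho^2\le q\,(1-\varrho^2)$. Since $\varrho\to1$ at both ends,
$$\int\sqrt q\,d\tau\ge2\arccos\Big(\min_\tau\varrho\Big).$$

Finally, $\min_\tau\varrho\to0$ as $k\to0$. Otherwise we could pass to the limit along a subsequence in
$$\ddot\varrho=-\big[1+(k^2-1)w^2\big]\varrho+\frac{k^2}{\varrho^3}.$$
The limit would be a positive solution of $\ddot\varrho=-(1-w^2)\varrho$ on the whole line. A positive concave function on the line is constant, which would force $w\equiv1$. Therefore $\int\sqrt q\,d\tau\ge\pi$.
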